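\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\kk}{\langle k\rangle}

\begin{document}

\title{Scaling Laws for the Visibility Graphs of Wigner-Dyson and Poisson Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The visibility graph (VG) of an eigenvalue spectrum was proposed by Xue and Rao, on numerical grounds, as a probe of the thermal to many-body localization transition. We determine how this network scales with the number $N$ of levels in the ensembles that describe the two phases. For the circular $\beta$ ensemble with any $\beta>0$, we prove that the mean degree has a finite limit, whereas it grows as $2\ln N$ for independent spacings. Contrary to the earlier conjecture, the mean degree is not determined by the tail of the spacing distribution, and it depends on $\beta$. We also prove that the mean shortest-path length is of order $\ln N$ in both ensembles. Finally, when Wigner-Dyson levels are missing with a small probability $p$, the mean degree grows as $p\ln N$, up to powers of $\ln(1/p)$.
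\end{abstract}

\maketitle

\section{Introduction}

An isolated disordered quantum system may thermalize, or it may be many-body localized (MBL). The standard way to tell which is to compare its eigenvalues with random matrix theory. Thermal spectra show Wigner-Dyson statistics, and MBL spectra show Poisson statistics\cite{Oganesyan}.

A spectrum can also be read as a time series, with the level index as time\cite{Relano}. This gives access to the methods of complex networks, among them the visibility graph (VG)\cite{Lacasa}. Xue and Rao\cite{XueRao} applied the VG to $2000$ levels of a random spin chain and made three numerical observations. First, the mean degree $\kk$ is smaller in the thermal phase; they conjectured that it reflects only the tail of the spacing distribution $P(s)$ and is independent of the Dyson index $\beta$. Second, the mean shortest-path length $L(N)$ is logarithmic in the thermal phase and appears to saturate in the MBL phase. Third, the behavior of $\kk$ survives the removal of many levels.

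Analytical results are available for related problems. The horizontal VG of independent data has been solved\cite{Luque}, and classical fluctuation theory\cite{Andersen,Spitzer} applies to spectra with independent spacings. Logarithmic path lengths were observed numerically for Brownian series\cite{Lacasa}. To our knowledge, nothing has been proved about the VG of a Wigner-Dyson spectrum, whose levels are correlated on all scales.

In this work we derive the large-$N$ behavior behind all three observations. We show that the difference in $\kk$ between the two ensembles diverges with $N$, and we disprove the conjecture on its origin. We prove the small-world property for Wigner-Dyson spectra, and find that Poisson spectra have it too. We also quantify the effect of missing levels. These are theorems about the standard ensembles; that a particular spin chain follows those ensembles remains a physical assumption.

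Sec.~\ref{sec2} introduces the models and three tools. Sec.~\ref{sec3} treats the mean degree, Sec.~\ref{sec4} the small-world structure, and Sec.~\ref{sec5} incomplete spectra. We conclude in Sec.~\ref{sec6}.

\section{Visibility Graphs of Spectral Ensembles}
\label{sec2}

The VG of levels $E_1<\dots<E_N$ has vertices $(i,E_i)$. Two vertices are joined, written $i\sim j$, if all vertices between them lie strictly below their chord. The graph is unchanged by a positive rescaling of the levels and by a shear $E_i\to E_i-\sigma i$.

We consider two models of an unfolded spectrum $(x_k)_{k\in\mathbb Z}$, with $x_0=0$.

In the \emph{independent-spacing model}, the spacings $s_k=x_k-x_{k-1}$ are independent, with a common density of mean $1$ and finite variance. This includes the Poisson ensemble and the nearest-neighbor short-range plasma model (SRPM)\cite{SRPM}.

The Wigner-Dyson case is the \emph{circular $\beta$ ensemble} (C$\beta$E) of size $M\ge N$, viewed from a uniformly chosen level. The levels $0<x_1<\dots<x_{M-1}<M$ have density
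\begin{equation}
\rho(x)\propto\prod_{0\le k<l<M}\sin^\beta\frac{\pi(x_l-x_k)}{M},
\end{equation}
and $x_{k+M}=x_k+M$. As $M\to\infty$, the circular and Gaussian $\beta$ ensembles have the same bulk limit, the Sine$_\beta$ process\cite{KS,VV,Nakano}. The thermal phase in Ref.~\onlinecite{XueRao} corresponds to $\beta=1$.

In both models the spacings are stationary with mean $1$. We write $X_k=x_k-k$.

We take $N$ consecutive levels and remove each independently with probability $p=1-q$. Unless stated otherwise, $p=0$. Let $b_k$ be $1$ if level $k$ is kept and $0$ otherwise, and define $r(0)=0$, $r(k)-r(k-1)=b_k$. A kept level becomes the vertex $(r(k),x_k)$. Let $w_n$ be the probability that levels $0$ and $n$ are kept and joined. The mean degree, pooled over samples, is
\begin{equation}
\kk=\frac{2\,\EE[\text{number of edges}]}{qN}=\frac2q\sum_{n=1}^{N-1}\Big(1-\frac nN\Big)w_n .
\label{mean}
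\end{equation}

Throughout, $p\le p_0$ for an arbitrary fixed $p_0<1$. The positive constants $c,C$ may change from line to line. They depend on $\beta$ (or the spacing law) and $p_0$, but not on $N$, $M$ or $p$.

\subsection{Counting edges by lines}

We give the lines $y=\sigma r+y_0$ the measure $d\sigma\,dy_0$, which is invariant under shears. The \emph{cell} $\Gamma_{ij}$ consists of the lines passing strictly below vertices $i$ and $j$, and on or above all vertices between them. This decomposition is a version of the visibility complex\cite{PV}. Call an edge \emph{$\delta$-clear} if all intermediate vertices lie at least $\delta$ below its chord.

\begin{lemma}\label{cells}
Consider any increasing sequence $(E_i)$, and put $\ell=j-i$.

(a) If $\Gamma_{ij}$ is nonempty, then $i\sim j$. For fixed $v$, the cells with $i\le v<j$ are disjoint. A line passing on or above $v$, and strictly below some vertex on each side of $v$, belongs to a cell with $i<v<j$.

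(b) For a $\delta$-clear edge, the lines passing below both endpoints by less than $\delta$ belong to $\Gamma_{ij}$. Their measure is $\delta^2/\ell$.

(c) If $\ell\ge2$, the lines in $\Gamma_{ij}$ with slope at most $\sigma_0$ have measure at most $\sigma_0(E_j-E_{j-1})/\ell$.
\end{lemma}

\begin{proof}
Between $i$ and $j$, a line of the cell lies strictly below the chord, so $i\sim j$. The endpoints are recovered as the nearest vertices strictly above the line on the two sides of $v+\frac12$. This gives (a).

In terms of the heights $y(i),y(j)$, the measure is $dy(i)\,dy(j)/\ell$, which gives (b). In (c), $y(i)<E_i<E_{i+1}\le y(i+1)$. Hence the slope is positive, $E_i-\sigma_0<y(i)<E_i$, and $E_{j-1}<y(j)<E_j$.
\end{proof}

\subsection{Rigidity}

Let $\mathcal N(I)$ be the number of levels in an interval $I$. The next lemma is an exponential version of the variance bound of Najnudel and Vir\'ag\cite{NV}, obtained by their method.

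\begin{lemma}\label{rigid}
In the C$\beta$E, for all intervals $I$ and all $u\ge0$,
\begin{gather}
\PP\big(|\mathcal N(I)-|I||>u\big)\le C(2+|I|)^Ce^{-cu},\label{count}\\
\PP\Big(\sup_k\frac{|X_k|}{\ln(2+|k|)}>u\Big)\le Ce^{-cu}.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
First apply a uniform rotation, which makes the ensemble translation invariant. By periodicity we may assume $|I|<M$. Put $\theta=2\pi|I|/M$.

We use the following facts from Sec.~2 of Ref.~\onlinecite{NV}, based on Ref.~\onlinecite{KS}. The count $\mathcal N(I)$ can be realized within distance $1$ of $\psi_{M-1}/2\pi$, where $\psi_k-(k+1)\theta$ is a martingale starting at zero. Its increments are
\[
2\,\mathrm{Im}\ln\frac{1-\gamma_k}{1-\gamma_ke^{i\psi_k}},
\]
where the $\gamma_k$ are independent and $|\gamma_k|^2$ has the law $\mathrm{Beta}(1,\beta(M-k-1)/2)$. If $m\theta\le1$, then $|\psi_{M-1}-\psi_{M-m}|$ has an exponential tail with universal constants.

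Choose $m=\max(1,\lfloor M/(1+2\pi|I|)\rfloor)$. Either $m=1$ or $m\theta\le1$, so the last $m-1$ steps are controlled. Each earlier increment is bounded by $2\pi|\gamma_k|\le 2\pi$, and $\EE|\gamma_k|^2\le C/(M-k-1)$. Therefore
\[
\EE e^{\pm[\psi_{M-m}-(M-m+1)\theta]}\le\exp\Big(C\sum_{l=m}^{M}\frac1l\Big)\le C(2+|I|)^C.
\]
This proves Eq.~(\ref{count}) for the rotated ensemble.

The probability of an event viewed from a level equals the expected number of levels in $[0,1)$ from which it is seen. A deviation larger than $u>1$ seen from such a level forces a deviation larger than $u-1$ in one of two fixed intervals, namely $I$ enlarged or shortened by one unit. Since $\EE\mathcal N([0,1))^2\le C$, the Cauchy-Schwarz inequality gives Eq.~(\ref{count}) with $x_0=0$.

Finally, $|X_k|>u$ forces a deviation of at least $u-1$ in one of the two intervals joining $0$ to $k\pm u$. Thus $\PP(|X_k|>u)\le C(2+|k|)^Ce^{-cu}$. Replacing $u$ by $u\ln(2+|k|)$ and summing over $k$ gives Eq.~(\ref{sup}) for large $u$, hence for all $u$.
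\end{proof}

\subsection{Deforming the spectrum}

We will move levels by a change of variables, a familiar device for log-gases\cite{Johansson}. Let $\|z\|$ be the distance from $z$ to $M\mathbb Z$. For a smooth $M$-periodic function $\phi$, put $\phi_l=\phi(x_l)$ and
\begin{align*}
S_\phi&=\sum_{l=1}^{M-1}\phi'(x_l)+\frac{\beta\pi}{M}\sum_{0\le k<l<M}(\phi_l-\phi_k)\cot\frac{\pi(x_l-x_k)}M,\\
Q_\phi&=\sum_{l=1}^{M-1}\phi'(x_l)^2+\sum_{0\le k<l<M}\frac{(\phi_l-\phi_k)^2}{\|x_l-x_k\|^2}.
\end{align*}
If $|t|\sup|\phi'|\le\frac12$, the map $x_l\to x_l+t[\phi_l-\phi(0)]$ is a diffeomorphism of the space of ordered spectra. The image of an event $F$ has probability $\EE[J1_F]$, where $J$ is the Jacobian times the ratio of the new density to the old.

A \emph{bump of scale $m\ge1$} is a function $\phi$ with $0\le\phi\le1$ and $|\phi'|\le20/m$, supported on an arc of length at most $12m$.

\begin{lemma}\label{deform}
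We have $\ln J\ge tS_\phi-Ct^2Q_\phi$. For a bump of any scale,
\begin{equation}
\PP(|S_\phi|+Q_\phi>u^2)\le Ce^{-cu}.
\label{score}
\end{equation}
\end{lemma}

\begin{proof}
The second derivative of $\ln\sin(\pi z/M)$ is bounded in modulus by $C/\|z\|^2$. The map reduces no circular distance by more than half. Taylor's formula, applied to these terms and to $\ln(1+t\phi')$, gives the first claim.

Divide the circle into unit arcs with counts $\mathcal N_a$. For a bump of scale $m$,
\[
Q_\phi\le C\sum_{a,a'}\frac{\mathcal N_a\mathcal N_{a'}}{(m+\|a-a'\|)^2},
\]
where $a$ runs over the at most $Cm$ arcs meeting the support, and $a'$ over all arcs. The coefficients have a bounded sum. Eq.~(\ref{count}) and Minkowski's inequality give $(\EE Q_\phi^j)^{1/j}\le Cj^2$ for all $j\ge1$. Hence $\PP(Q_\phi>u^2)\le Ce^{-cu}$.

Since $\EE J=1$, the first claim with $t=\pm1/40$ gives $\PP(|S_\phi|>CQ_\phi+u)\le2e^{-u/40}$. Eq.~(\ref{score}) follows.
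\end{proof}

Fix an even bump $\chi$ of scale $1$, supported in $(-\frac14,\frac14)$, with $\chi(0)=1$. Define
\[
A_0=\max\Big\{1,\ \sup_k\frac{|X_k|}{\ln(2+|k|)},\ (|S_\chi|+Q_\chi)^{1/2}\Big\}.
\]
Let $A_i$ be the same quantity for the spectrum viewed from level $i$. Lemmas \ref{rigid} and \ref{deform} give
\begin{equation}
\PP(A_i>u)\le Ce^{-cu}.
\label{A}
\end{equation}

\section{Mean Degree}
\label{sec3}

We start with the uncorrelated case, which follows directly from the classical cycle lemma\cite{Andersen,Spitzer}. Let $H_N=\sum_{n=1}^N1/n$.

\begin{proposition}\label{poisson}
If the spacings are exchangeable and have a joint density, then $w_n=1/n$ and $\kk=2(H_N-1)$.
\end{proposition}

\begin{proof}
We have $0\sim n$ exactly when the first $n-1$ partial sums of $s_k-x_n/n$ are negative. Almost surely, exactly one of the $n$ cyclic rotations of the spacings has this property: the one starting just after the maximal partial sum. The rotations have the same law, so $w_n=1/n$. Now use Eq.~(\ref{mean}).
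\end{proof}

For $N=2000$ the formula gives $14.36$, within $2\%$ of the values $14.49$, $14.55$ and $14.60$ reported for the Poisson and SRPM spectra\cite{XueRao}. It also applies to independent spacings drawn from the Wigner surmise, whose tail is Gaussian. The tail of $P(s)$ therefore cannot account for the smaller thermal value. The following theorem shows that rigidity does.

\begin{theorem}\label{degree}
In the C$\beta$E with any $\beta>0$,
\begin{equation}
\sum_{n\le m<M}w_m\le\frac{C\ln^6(2+n)}{n}.
\label{tail}
\end{equation}
As $N\to\infty$ with any $M\ge N$, the mean degree converges to a finite limit $\kappa_\beta$. Moreover, $\kappa_\beta\to\infty$ as $\beta\to0$.
\end{theorem}

Rigidity confines the possible lines of sight to a small set. This alone is not enough, because many nearly collinear vertices could see one another. We therefore raise the two ends of an edge until it is clear, and then count cells. Similar perturbation arguments appear in the smoothed analysis of geometric structures\cite{BHT,HLZ}. We allow missing levels here, for use in Sec.~\ref{sec5}.

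\begin{lemma}\label{main}
In the C$\beta$E, for $0\le p\le p_0$ and $n,K\ge1$,
\begin{equation}
\sum_{\substack{n\le m<2n\\ m<M}}\PP(0\sim m;\ A_0,A_m\le K)\le CK^4\Big[\frac{\ln^2(2+n)}n+p\Big].
\label{block}
\end{equation}
\end{lemma}

\begin{proof}
For $n\le CK^2$ the trivial bound $n$ suffices. We may thus assume that $x_m\ge m/2$ on the events in question, so that the chord has slope at least $\frac12$.

\emph{Raising the endpoints.} Put $\delta=1/(100K^2)$ and $\phi(x)=\chi(x)+\chi(x-x_m)$. Since $\phi(0)=\phi(x_m)$, the map $x_l\to x_l+\delta[\phi_l-\phi(0)]$ fixes $x_m$. For each value of $x_m$, it is a diffeomorphism in the remaining variables.

The Taylor bound of Lemma \ref{deform} applies, with the factor $l=m$ omitted from the Jacobian. Since $\chi'$ is odd, the linear term is the sum of the quantities $S_\chi$ viewed from levels $0$ and $m$. The quadratic term is at most twice the corresponding sum of the $Q_\chi$. Hence $\ln J\ge-2\delta K^2-C\delta^2K^2\ge-C$.

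Ignore the common shift $-\delta\phi(0)$, which does not affect the graph. Both endpoints then rise by at least $\delta$. Every intermediate kept level satisfies $x_l<x_m-\frac12$, because it lies below the chord. If $x_l\ge\frac14$, it does not move. If $x_l<\frac14$, it ends below $\frac14+2\delta<\frac12$, and so remains below the old chord. The new edge is therefore $\delta$-clear. Writing $w_m^\delta$ for the probability of such an edge, we obtain
\begin{equation}
\PP(0\sim m;\ A_0,A_m\le K)\le Cw_m^\delta.
\label{raise}
\end{equation}

\emph{Counting clear edges.} Let $U$ be the number of $\delta$-clear edges whose original indices satisfy $i\le0<j$ and $n\le j-i<2n$. By stationarity, $\EE U=\sum_{n\le m<2n}mw_m^\delta$. Put
\[
R=1+\operatorname*{osc}_{|k|\le2n}X_k+\operatorname*{osc}_{|k|\le2n}\,[k-r(k)/q],
\]
where osc means the maximum minus the minimum. The last sequence is a centered random walk with step variance $p/q$. Eq.~(\ref{sup}) and Doob's inequality give
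\[
\EE R^2\le C[\ln^2(2+n)+pn].
\]

If $R>n/2$, then $U\le4n^2\le16R^2$. Otherwise, each edge counted by $U$ has horizontal length between $qn/2$ and $2n$. Lemma \ref{cells} assigns to these edges disjoint sets of lines, each of measure at least $\delta^2/2n$. After a shear by $1/q$, every such line stays in one common horizontal band of width $R$ between the endpoints of its edge. Its slope is at most $2R/qn$ in modulus, and its height at $r=0$ lies in the band. The available measure is thus at most $4R^2/qn$.

In both cases $U\le CR^2/\delta^2$. Taking expectations and using Eq.~(\ref{raise}) proves Eq.~(\ref{block}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Take $p=0$ and $K=C'\ln(2+n)$ in Lemma \ref{main}. For large $C'$, Eq.~(\ref{A}) shows that the excluded events contribute at most $Cne^{-cK}\le C/n$. Summing over dyadic blocks gives Eq.~(\ref{tail}).

In the rotated ensemble, $w_n$ is the expected number of levels in $(0,1)$ joined to their $n$-th successor. This count is bounded by $\mathcal N((0,1))$, which is uniformly integrable. It is locally constant at simple configurations with no level at $0$ or $1$ and no three collinear vertices. The unit-density Sine$_\beta$ process has these properties almost surely, because its points in a bounded interval have a joint density given their number and the exterior configuration\cite{DLR}. Thus $w_n$ converges to its Sine$_\beta$ value $w_n^{(\beta)}$. Eqs.~(\ref{mean}) and (\ref{tail}) give
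\[
\kk\to\kappa_\beta=2\sum_{n\ge1}w_n^{(\beta)}<\infty.
\]

As $\beta\to0$, Sine$_\beta$ converges in law to the Poisson process\cite{AD}. Fatou's lemma and Proposition \ref{poisson} give $\liminf_{\beta\to0}w_n^{(\beta)}\ge1/n$ for every $n$. Hence $\kappa_\beta\to\infty$.
\end{proof}

In particular, $\kappa_\beta$ is not constant, which disproves the conjectured independence of $\beta$.

So far the spectra have been unfolded. It was suggested that network methods might avoid unfolding\cite{XueRao}. For $\kk$ at large $N$, they cannot.

\begin{proposition}\label{raw}
Let $f$ be continuous and not concave on $[0,1]$. Suppose a sequence of spectra $E_1<\dots<E_N$ satisfies
\[
\max_i|E_i/N-f(i/N)|\to0,\qquad\sum_i(E_i-E_{i-1})^2\le BN.
\]
Then its mean degree is at least $c_fN/B$ for large $N$, with $c_f>0$.
\end{proposition}

\begin{proof}
There is a compact set of lines, of positive measure, that pass strictly above $f$ on a fixed interval and strictly below $f$ at a fixed point on each side of it. Scaling both axes by $N$ gives a set of measure at least $c_fN$, with bounded slopes. For large $N$, each of these lines belongs to the cell of an edge of length at least $c_fN$.

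Let $s_e=E_j-E_{j-1}$ be the last spacing under the edge $e=(i,j)$. Lemma \ref{cells}(c) gives $\sum_es_e\ge c_fN^2$, with a smaller $c_f$. Each vertex ends at most $N$ edges, so $\sum_es_e^2\le BN^2$. By the Cauchy-Schwarz inequality there are at least $c_f^2N^2/B$ edges.
\end{proof}

For example, take $E_i=Nf(x_i/N)$ in either model, with $f$ also increasing and Lipschitz on $\mathbb R$. The first hypothesis holds in probability, and the second holds with probability at least $\frac12$ for large $B$. So $\kk$ is of order $N$. This covers any fixed central fraction of a Gaussian or semicircular density of states.

\section{Clustering and Shortest Paths}
\label{sec4}

A small-world network has short paths and non-vanishing clustering. Let $d(i,j)$ be the graph distance, and let $L(N)$ be its expectation averaged over all pairs. The clustering coefficient of a vertex is the fraction of pairs of its neighbors that are joined.

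\begin{theorem}\label{world}
In the C$\beta$E with any $\beta>0$, and in the independent-spacing model,
\begin{equation}
c\ln N\le L(N)\le C\ln N\qquad(N\ge3).
\end{equation}
In both models the mean clustering coefficient is at least $c$.
\end{theorem}

We prove the three bounds in turn.

\subsection{Clustering}

An interior vertex $i$ has $s_i<s_{i+1}$ with probability $\frac12$, by reflection symmetry. In that case $i-1\sim i+1$.

There is also a constant $K$ such that its degree is at most $K$ with probability at least $\frac34$. For the C$\beta$E this follows from Eq.~(\ref{tail}) and Markov's inequality. For independent spacings, vertex $0$ has finite degree almost surely even in the infinite graph, because $X_k/k\to0$ and $X$ takes positive values on both sides of $0$.

The clustering coefficient of $i$ is therefore at least $2/K^2$ with probability at least $\frac14$.

\subsection{Upper bound on the path length}

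The faces of the least concave majorant of $(k,X_k)_{0\le k\le n}$ are almost surely edges, and they form a path from $0$ to $n$. For independent spacings, their expected number is $H_n$\cite{Andersen}. We show that in the C$\beta$E it is at most $C\ln(2+n)$ when $n\le M/2$. Larger separations then follow from the triangle inequality.

Let $R=\operatorname{osc}_{0\le k\le n}X_k$, so that $\EE R\le C\ln(2+n)$. The majorant has total variation at most $2R$. Hence at most $4R$ faces rise or fall by $\frac12$ or more. Every other face has a slope $\varepsilon$ with $|\varepsilon|<\frac12$, and length at most
\[
\ell_\varepsilon=\min(n,1/|\varepsilon|).
\]

Fix $0<\varepsilon<\frac12$, and let $T=T_\varepsilon$ maximize $X_k-\varepsilon k$ on $0\le k\le n$. The events $\{T=i\}$ are polytopes in the space of spectra. On the common facet of $\{T=i\}$ and $\{T=j\}$, let $\nu_{ij}$ be surface measure multiplied by $\rho/|\nabla(x_j-x_i)|$. Denote its mass by $|\nu_{ij}|$. By the coarea formula,
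\begin{equation}
\PP\big((i,j)\text{ is a face with slope in }d\varepsilon\big)=(j-i)|\nu_{ij}|\,d\varepsilon.
\label{coarea}
\end{equation}

For a bump $\phi$, the vector field $V_l=\phi_l-\phi(0)$ satisfies $\operatorname{div}(\rho V)=\rho S_\phi$. Apply the divergence theorem to $\rho\phi_iV$ on $\{T=i\}$. There is no flux where levels collide, since $\rho$ vanishes there. The flux into $\{T=j\}$ is $\int\phi_i(\phi_j-\phi_i)\,d\nu_{ij}$. Summing over $i$ gives the identity
\begin{equation}
\sum_{i<j}\int(\phi_i-\phi_j)^2d\nu_{ij}=-\EE\big[S_\phi\,\phi(x_T)+\phi'(x_T)V_T\big].
\label{flux}
\end{equation}

Write $\ell=\ell_\varepsilon$ and fix a power of two $m$ with $1\le m\le\ell$. Cover the circle by the arcs $[am/8,(a+1)m/8]$, $0\le a<8M/m$. Let $\phi^a$ be a bump of scale $m$ that equals $1$ on the $a$-th arc and vanishes at distance $m/8$ or more from it.

On a facet with $j-i\ge m$, we have $x_j-x_i=(1+\varepsilon)(j-i)\in[m/2,3M/4]$. Thus $\|x_j-x_i\|\ge m/2$, and one of the bumps equals $1$ at $x_i$ and $0$ at $x_j$. Summing Eq.~(\ref{flux}) over $a$ yields
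\[
\sum_{j-i\ge m}|\nu_{ij}|\le\EE\sum_aU_a1\{x_T\in\operatorname{supp}\phi^a\},\qquad U_a=|S_{\phi^a}|+20.
\]

By Lemma \ref{deform}, $\EE U_a^3\le C$. We use the inequality $U_a\le\lambda_a+U_a^3/\lambda_a^2$, with
\[
\lambda_a=(\ell/m)^{1/3}\big(1+\|am/8\|/\ell\big).
\]
A bounded number of supports contain $x_T$, and for these $\|am/8\|\le x_T+\ell$. Also $\sum_a\lambda_a^{-2}\le C(\ell/m)^{1/3}$. Therefore
\[
\sum_{j-i\ge m}|\nu_{ij}|\le C(\ell/m)^{1/3}\big(1+\EE x_T/\ell\big).
\]
Multiplying by $2m$ and summing over the powers of two, we obtain
\begin{equation}
\sum_{0<j-i\le\ell_\varepsilon}(j-i)|\nu_{ij}|\le C\big(\ell_\varepsilon+\EE x_{T_\varepsilon}\big).
\label{faces}
\end{equation}

It remains to integrate over $0<\varepsilon<\frac12$. The integral of $\ell_\varepsilon$ is at most $C\ln(2+n)$. Next, $x_{T_\varepsilon}\le T_\varepsilon+R$. The function $\max_k(X_k-\varepsilon k)$ has derivative $-T_\varepsilon$, so
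\[
\int_0^\infty T_\varepsilon\,d\varepsilon=\max_kX_k-X_0\le R.
\]
By Eqs.~(\ref{coarea}) and (\ref{faces}), the remaining faces of positive slope number at most $C\ln(2+n)$ on average.

For negative slopes, view the spectrum from level $n$. The same argument applies, with $x_n-x_T$ and $n-T$ in place of $x_T$ and $T$. This proves the upper bound.

\subsection{Lower bound on the path length}

We find many scales that no path can skip. We work in the graph on all of $\mathbb Z$, which can only shorten distances. Put
\[
Y_n=\max_{|k|\le n}X_k,\qquad Y_n^\pm=\max_{3n\le\pm k\le5n}X_k.
\]
For $h>0$ and $\Lambda=2^{s_0}\ge16$, define the events
\begin{align*}
F_n&=\{\min(Y_n^+,Y_n^-)\ge Y_n+h\},\\
F_n'&=\{X_j\le Y_n+h|j|/6n\text{ for all }|j|>\Lambda n\}.
\end{align*}

Suppose both occur, and let $|i|\le n$ and $j>\Lambda n$. At the point $u$ where $Y_n^+$ is attained, $(u-i)/(j-i)\le6n/j$. The chord from $i$ to $j$ thus has height at most $Y_n+h\le X_u$ there, so it is blocked. The same holds on the left. Every path from $0$ to the outside of $[-\Lambda n,\Lambda n]$ must therefore visit the region $n<|k|\le\Lambda n$.

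Fix a target $v$ with $\Lambda<|v|<N$. Consider the scales $n=2^t$, $0\le t<\tau$, where $\tau$ is the number of $t\ge0$ with $\Lambda2^t<|v|$. A vertex belongs to at most $s_0$ of the regions, so
\begin{equation}
\EE d(0,v)\ge\frac1{s_0}\sum_{t<\tau}\PP(F_{2^t}\cap F_{2^t}').
\label{barrier}
\end{equation}
It suffices to bound this sum below by $c\tau-C$ for some fixed $\Lambda$.

For independent spacings, take $h=\sqrt n$. Donsker's theorem gives $\PP(F_n)\ge c$ for large $n$. Since $Y_n\ge0$, Kolmogorov's inequality on dyadic blocks gives $1-\PP(F_n')\le C/\Lambda$. A large $\Lambda$ completes this case.

For the C$\beta$E, take $h=1$. We use an averaged form of the Dekking-Host argument\cite{DH}. The function $\mu(n)=\EE Y_n$ is nondecreasing, and $0\le\mu(n)\le C\ln(2+n)$. Telescoping gives, for $s\ge1$,
\begin{equation}
\sum_{t<\tau}[\mu(2^{t+s})-\mu(2^t)]\le Cs^2\tau.
\label{telescope}
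\end{equation}
Stationarity of the spacings and $\EE X_k=0$ imply $\EE Y_n^\pm=\mu(n)$. Hence
\[
\EE(Y_n-Y_n^\pm)_+=\EE\max(Y_n,Y_n^\pm)-\mu(n)\le\mu(8n)-\mu(n).
\]
By Eq.~(\ref{telescope}) and Markov's inequality, there is a constant $a$ such that, for at least half of the scales,
\begin{equation}
\PP\big(\min(Y_n^+,Y_n^-)\ge Y_n-a\big)\ge\tfrac34.
\label{almost}
\end{equation}

At such a scale $12n\le M$. Choose a bump $\phi$ of scale $n$, supported on $2n\le|x|\le6n$ and equal to $1$ on $2.5n\le|x|\le5.5n$. For $n$ larger than a constant, Lemmas \ref{rigid} and \ref{deform} show that with probability at least $\frac34$,
\[
\max_{|k|\le5n}|X_k|\le n/2\quad\text{and}\quad|S_\phi|+Q_\phi\le C.
\]
On this event, the deformation with amplitude $a+1$ has $J\ge c$. It fixes the levels with $|k|\le n$, and raises those with $3n\le|k|\le5n$ by $a+1$. It therefore maps the intersection with the event in Eq.~(\ref{almost}) into $F_n$. We conclude that
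\begin{equation}
\sum_{t<\tau}\PP(F_{2^t})\ge c\tau-C,
\label{many}
\end{equation}
with constants independent of $\Lambda$.

If $F_n'$ fails, then $Y_{2^{s+1}n}-Y_n>2^s/6$ for some $s\ge s_0$. Markov's inequality and Eq.~(\ref{telescope}) give
\[
\sum_{t<\tau}[1-\PP(F_{2^t}')]\le C\tau\sum_{s\ge s_0}(s+1)^22^{-s}.
\]
For large $s_0$ this is at most half of the leading term in Eq.~(\ref{many}). Eq.~(\ref{barrier}) now gives $\EE d(0,v)\ge c\ln|v|-C$. Averaging over pairs, and using $L(N)\ge1$, completes the proof of Theorem \ref{world}. \qed

Eq.~(\ref{many}) also shows that the power of $n$ in Eq.~(\ref{tail}) is optimal. On $F_n$, Lemma \ref{cells}(a) gives an edge over $0$ with length in $(2n,10n]$. Each length arises from at most three dyadic scales, so $\sum_{m<N}mw_m\ge c\ln N-C$. A bound $Cn^{-1-\eta}$ in Eq.~(\ref{tail}), with $\eta>0$, would make this sum bounded.

\section{Spectra with Missing Levels}
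\label{sec5}

Removing levels has little effect on the independent-spacing model. Given the number of kept levels, their spacings are exchangeable, so Proposition \ref{poisson} gives $\kk=2\ln N+O(1)$.

In a Wigner-Dyson spectrum, missing levels add to the number variance a linear term of slope $p$\cite{BP}. The mean degree detects this term.

\begin{theorem}\label{missing}
In the C$\beta$E with $0<p\le p_0$,
\begin{equation}
\kk\le C+Cp\ln^4(2/p)\ln N,\qquad
\liminf_{N\to\infty}\frac{\kk}{\ln N}\ge\frac{cp}{\ln^2(2/p)}.
\end{equation}
Both bounds are uniform in $M\ge N$.
\end{theorem}

We first need an estimate for a random walk below a curved boundary. Bounds of this type, and the optional-stopping method, are known\cite{DSW,SWZ}. We include a proof because we need the dependence on the parameters.

\begin{lemma}\label{walk}
Let $W_k$ be a random walk with centered steps of modulus at most $1$ and variance $v>0$. For $B\ge1$,
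\[
\PP(W_k\le Bk^{1/4}\text{ for all }k\le n)\le\frac{CB^2}{v^2\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time the bound fails, and put $u_n=\EE\min(\tau,n)^{1/4}$. Write $W_n^-=\max(-W_n,0)$. Since $W_\tau\le2B\tau^{1/4}$, optional stopping gives $\EE[W_n^-1_{\tau>n}]\le2Bu_n$.

H\"older's inequality gives
\[
\EE W_n^-=\tfrac12\EE|W_n|\ge\frac{(\EE W_n^2)^{3/2}}{2(\EE W_n^4)^{1/2}}\ge\frac{v\sqrt n}{4}.
\]
Both $W_n^-$ and $1_{\tau>n}$ are decreasing functions of the steps, so they are positively correlated by Harris' inequality. Thus $\PP(\tau>n)\le Du_n/\sqrt n$, with $D=8B/v$.

Since $u_n$ is nondecreasing, for every integer $m\ge1$,
\[
u_n\le m^{1/4}+\tfrac14\sum_{m\le k<n}k^{-3/4}\PP(\tau>k)\le m^{1/4}+\tfrac54Du_nm^{-1/4}.
\]
Taking $m=\lceil(3D)^4\rceil$ gives $u_n\le CD$, which proves the claim.
\end{proof}

\begin{lemma}\label{conditional}
In the C$\beta$E, let $1\le n<M$ and $A=\max(A_0,A_n)$. Let $G$ be the number of consecutive missing levels immediately below level $n$. For every integer $g\ge0$,
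\begin{equation}
\PP(0\sim n,\ G\ge g\mid x)\le\frac{CA^4e^{-cg}}{p^4n}.
\label{cond}
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\lfloor n/3\rfloor$. If $n\le CA^2/p$ or $g>h/2$, the bound follows from $\PP(G\ge g)=p^g$. We assume neither holds, so in particular $x_n\ge n/2$.

Condition on $b_0=b_n=1$ and on $\ell=r(n)$, and put $\theta=(\ell-1)/(n-1)$. By the Hoeffding and Cauchy-Schwarz inequalities, the values with $|\theta-q|>pq/2$ contribute at most $Ce^{-cp^2n}p^{g/2}$. This is within the bound (\ref{cond}). For the other values, $\theta\ge q/2$ and $\theta(1-\theta)\ge cp$.

If $0\sim n$, then
\[
r(k)+1\ge\ell x_k/x_n\qquad(0<k<n).
\]
For a kept level this follows from the visibility condition. For a missing level, apply that condition to the next kept one. By the definition of $A$,
\[
\Big|\frac{x_k}{x_n}-\frac kn\Big|\le\frac{CA}{n}\min(k,n-k)^{1/4}.
\]
Also $|\ell/n-\theta|\le1/n$. Hence, for $1\le k\le h$,
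\begin{equation}
\sum_{l=1}^k(\theta-b_l)\le CAk^{1/4},\qquad\sum_{l=1}^k(b_{n-l}-\theta)\le CAk^{1/4}.
\label{ends}
\end{equation}

The variables $b_1,\dots,b_{n-1}$ are distributed as independent Bernoulli$(\theta)$ variables conditioned to have sum $\ell-1$. The joint law of the first $h$ and the last $h$ of them has, relative to independent variables, a density at most
\[
\frac{\max_j\PP(\mathrm{Bin}(n-1-2h,\theta)=j)}{\PP(\mathrm{Bin}(n-1,\theta)=\ell-1)}\le C.
\]
Here we used Stirling's formula and the fact that $\ell-1$ is the mean of the second binomial. At the cost of a constant, the two walks in Eq.~(\ref{ends}) can therefore be treated as independent.

By Lemma \ref{walk}, the first constraint has probability at most $CA^2/(p^2\sqrt n)$. For the second walk, the event $G\ge g$ fixes the first $g$ steps and has probability $(1-\theta)^g$. The remaining $h-g\ge h/2$ steps obey the constraint of Lemma \ref{walk} with $B=CA(1+g)$. Multiplying these bounds gives Eq.~(\ref{cond}).
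\end{proof}

\begin{proof}[Proof of Theorem \ref{missing}]
\emph{Upper bound.} Split Eq.~(\ref{mean}) into dyadic blocks $[n,2n)$. For $n\le1/p$, take $K=C'\ln(2+n)$ in Lemma \ref{main}. As in Theorem \ref{degree}, the block contributes at most $C\ln^6(2+n)/n$.

For $n>1/p$, take $K=C'\ln(2/p)$. Eq.~(\ref{cond}) with $g=0$ and Eq.~(\ref{A}) show that the events with $A>K$ contribute at most $Cp^{-4}e^{-cK}\le Cp$. By Lemma \ref{main}, the whole block contributes at most
\[
C\ln^6(2+n)/n+Cp\ln^4(2/p).
\]
Summing over the blocks gives the upper bound.

\emph{Lower bound.} Use the sheared heights $Z_k=x_k-r(k)/q$. Let $v$ be an index in the middle half of the window, and let $n=4^t\le N/8$. Let $F_{v,n}$ be the event that levels $v$ and $v\pm n$ are kept and that
\[
Z_{v+n}-Z_v>2\sqrt{pn},\qquad Z_{v-n}-Z_v>2\sqrt{pn}.
\]
The sequence $Z$ is the sum of $X$ and a centered walk with step variance $p/q$. By Lemma \ref{rigid}, the increments of $X$ are $o(\sqrt n)$ in probability, uniformly in $M$. The central limit theorem gives $\PP(F_{v,n})\ge c$ for $n\ge n_0(p)$, with $c$ independent of $p$.

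On $F_{v,n}$, consider the sheared lines whose slope is at most $\sqrt{p/n}$ in modulus and whose height above vertex $v$ lies in $(\frac12\sqrt{pn},\sqrt{pn}]$. They pass below both vertices $v\pm n$, so they belong to cells of edges over $v$. Their measure is $p$, and their original slopes are at most $1+1/q$. Different values of $t$ give disjoint sets of lines.

An edge of horizontal length $\ell$ passes over fewer than $\ell$ vertices. Let $s_e$ be the last spacing of the incomplete spectrum under the edge $e$. Summing Lemma \ref{cells}(c) over $v$ and $t$, we find
\begin{equation}
\EE\sum_es_e\ge cp\sum_{v,t}\PP(F_{v,4^t})\ge cpN(\ln N-C_p),
\label{weighted}
\end{equation}
where $C_p$ does not depend on $N$ or $M$.

For the edge $(0,n)$, we have $s_e=x_n-x_{n-G-1}\le3A(G+1)$. By Eqs.~(\ref{cond}) and (\ref{A}), the edges with $A>K$ or $G>K$ contribute at most $Cp^{-4}e^{-cK}N\ln N$ to the left side of Eq.~(\ref{weighted}). For $K=C'\ln(2/p)$ with large $C'$, this is at most half of the leading term on the right. Every other edge has $s_e\le3K(K+1)$. The expected number of edges is therefore at least $cpK^{-2}N\ln N$ for large $N$.
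\end{proof}

Theorem \ref{missing} gives a precise meaning to the robustness observed in Ref.~\onlinecite{XueRao}. Any fixed fraction of missing levels makes the Wigner-Dyson mean degree diverge. However, its ratio to the Poisson value at large $N$ is $p^{1+o(1)}$ as $p\to0$. For small $p$, the two ensembles remain well separated at all large sizes.

\section{Conclusion and Discussion}
\label{sec6}

We have determined the large-$N$ behavior of the VGs of the ensembles that describe thermal and MBL spectra. Table \ref{summary} collects the results.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
 & Wigner-Dyson, any $\beta>0$ & Poisson and SRPM\\ \hline
$\kk$, complete spectrum & $\to\kappa_\beta<\infty$ & $2(H_N-1)$\\ \hline
$\kk$, missing fraction $p$ & $p^{1+o(1)}\ln N$ & $2\ln N+O(1)$\\ \hline
$\kk$, non-concave trend retained & order $N$ & order $N$\\ \hline
$L(N)$, complete spectrum & order $\ln N$ & order $\ln N$\\ \hline
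\end{tabular}
\caption{Scaling of spectral VGs. The spectra are unfolded except in the third row. The $o(1)$ refers to $p\to0$, taken after $N\to\infty$.}
\label{summary}
\end{table}

First, the mean degree separates the two ensembles more sharply than data at one size can show: it is bounded in one and divergent in the other. The cause is long-range rigidity. Second, both ensembles give small-world networks. The saturation of $L(N)$ reported for the MBL phase is therefore not an asymptotic property of unfolded Poisson spectra. Third, for incomplete Wigner-Dyson spectra, the growth rate of $\kk$ with $\ln N$ measures the missing fraction up to logarithmic factors.

Several questions remain open. We have not computed $\kappa_\beta$ or the prefactors of $L(N)$, and we do not expect the powers of the logarithms in Theorems \ref{degree} and \ref{missing} to be optimal. It would also be useful to extend the analysis to spectra that are rigid only below a Thouless energy. The present results suggest that this scale should appear as the window size at which $\kk$ leaves its plateau.

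\end{document}
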